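# Boolean ears of geometric lattices: non-real chain polynomials and sharp flag inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Athanasiadis and Kalampogia-Evangelinou that the chain polynomial of every geometric lattice is real-rooted. In fact, the number of non-real zeros is unbounded. We also solve the Nyman–Swartz dominance problem for all finite Coxeter groups, and deduce optimal inequalities between flag $h$-numbers of nested rank sets.

## 1. Background and results

Schweig [Sc], following Chari and Nyman–Swartz, builds order complexes from Boolean pieces. The new chains in a piece form an *ear*. Their label words are closed under switching an ascent to a descent, and they contribute to the reversed $h$-vector according to their ascents. Such ears appear in Lemma 1 and in the proof of Theorem C. We treat two problems that [Sc] does not address.

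The literature is cited from memory. To my knowledge both problems were open.

### Real-rootedness

The *chain polynomial* of a finite poset $L$ is $C_L(x)=\sum_c x^{|c|}$, summed over all chains.

**Conjecture [AK].** If $L$ is a geometric lattice, then $C_L$ has only real zeros.

Athanasiadis and Kalampogia-Evangelinou proved this for subspace lattices and partition lattices of types A and B. Brändén and Saud Maia Leite [BS] proved it for perfect matroid designs, Dowling lattices, and a class containing all paving matroids. Stembridge [Ste] found distributive lattices with non-real zeros, but these are not geometric.

**Theorem A.** *The conjecture is false.*

1. *Let $L$ be the lattice of flats of the truncation to rank $d+1$ of the matroid*
$$PG(R-1,2)\oplus U_{4,\,2^{R-d-1}}.$$
*If $d$ is sufficiently large, and $R$ is sufficiently large in terms of $d$, then $C_L$ has non-real zeros.*
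2. *For every $k$ and every sufficiently large $r$, some geometric lattice of rank $r$ has a chain polynomial with at least $2k$ non-real zeros.*

### Dominance

Let $(W,I)$ be a finite Coxeter system with its right weak order. For $S\subseteq I$, let $D_S$ be the set of elements with right descent set $S$, and put $\beta(S)=|D_S|$. We say that $S$ *dominates* $T$ if some injection $\psi:D_T\to D_S$ satisfies $w\le\psi(w)$ for all $w$.

Dominance implies the flag inequality $h_T\le h_S$ for geometric lattices [NS], finite buildings [Sw], and face posets of Cohen–Macaulay complexes [Sc]. The problem of deciding when it holds goes back to [NS]. The results I know are necessary conditions, special constructions, and computations in small rank, due to Nyman–Swartz and DeVries.

**Theorem B.** *If $T\subseteq S\subseteq I$ and $U\subseteq W$ is an upper set, then*
$$\frac{|U\cap D_T|}{\beta(T)}\le\frac{|U\cap D_S|}{\beta(S)}.$$
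*For arbitrary $S,T\subseteq I$, the set $S$ dominates $T$ if and only if $T\subseteq S$ and $\beta(T)\le\beta(S)$.*

In $\mathfrak S_r$, reversing words maps $D_T$ bijectively to $D_{T^*}$, where $T^*=\{i\in[r-1]:r-i\notin T\}$. Thus $T^*$ dominates $T$ whenever it contains $T$. As I recall, this case was conjectured in [NS].

**Theorem C.** *For geometric lattices, supersolvable lattices with nowhere-zero Möbius function, and finite buildings,*
$$h_S\ge\frac{\beta(S)}{\beta(T)}\,h_T\qquad\text{whenever }T\subseteq S.$$
*Here $W=\mathfrak S_r$ for a lattice of rank $r$, and $W$ is the Weyl group for a building. Every constant is optimal.*

For example, in rank four this improves $h_{\{1,3\}}\ge h_{\{1\}}$ to $h_{\{1,3\}}\ge\frac53h_{\{1\}}$. It also gives $h_{\{1,2\}}\ge\frac35h_{\{2\}}$, where dominance gives nothing. Theorem C cannot follow from the later Lefschetz theorems for general doubly Cohen–Macaulay complexes, because it fails for the face lattice of a square.

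## 2. Conventions

Let $L$ be a bounded graded poset of rank $r$. For $S\subseteq[r-1]$, let $f_S$ count chains with rank set $S$, and put $h_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f_T$. The reversed $h$-polynomial is
$$A_L(t)=\sum_S h_S\,t^{r-1-|S|}=\sum_c(t-1)^{r-1-|c|},\tag{1}$$
where $c$ ranges over chains of $L\setminus\{\hat0,\hat1\}$. Since
$$C_L(x)=(1+x)^2x^{r-1}A_L(1+1/x),$$
the polynomials $C_L$ and $A_L$ have equally many non-real zeros.

We use four standard facts. The first three are in [St, §§3.14, 3.15, 1.7].

* **(F1)** If covers are labelled so that each interval has exactly one weakly increasing maximal chain, then $h_S$ counts maximal chains whose label word has descent set $S$.
* **(F2)** For a naturally labelled poset on $[d]$, let $\Omega(n)$ count order-preserving maps to $[n]$. Then
$$\sum_{w}t^{\operatorname{des}w}=(1-t)^{d+1}\sum_{n\ge1}\Omega(n)t^{n-1},$$
where $w$ ranges over linear extensions.
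* **(F3)** The inversion generating function of the rearrangements of a word is the $q$-multinomial coefficient (MacMahon).
* **(F4)** If entire functions $f_i$ converge locally uniformly to $f\not\equiv0$, and $f$ has at least $\nu$ non-real zeros, then so does $f_i$ for large $i$ (Hurwitz). Zeros are counted with multiplicity.

## 3. Proof of Theorem A

Our lattices are asymptotically assembled from intervals $V_m\times B_j$, where $V_m$ is the subspace lattice of $\mathbb F_2^m$ and $B_j$ is Boolean. We first compute their ears. We then mix them in proportions given by the cubic
$$g(z)=1+z+\frac{z^2}{4}+\frac{z^3}{48}=\frac{(z+4)^3-16}{48},$$
which has two non-real zeros.

### 3.1 The ears

Put
$$\varphi_m=\prod_{i=1}^m(1-2^{-i}),\qquad \varphi=\lim_{m\to\infty}\varphi_m>0,\qquad
\omega_m(n)=\sum_{\substack{m_1+\dots+m_n=m\\ m_i\ge0}}\frac1{\varphi_{m_1}\cdots\varphi_{m_n}}.$$

**Lemma 1.** *If $d=m+j\ge1$ and $|t|<1$, then*
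$$A_{V_m\times B_j}(t)=2^{\binom m2}\varphi_m(1-t)^{d+1}\sum_{n\ge1}n^j\omega_m(n)t^{n-1}.$$

*Proof.* The *pivot* of a nonzero vector is the index of its last nonzero coordinate. The vectors of an $a$-dimensional subspace have exactly $a$ distinct pivots. Label a cover in $V_m$ by its new pivot. Take $B_j$ on $\{m+1,\dots,d\}$ and label a cover by its new element. This gives the standard supersolvable labelling of the product, to which (F1) applies.

Consider a maximal chain with label word $w\in\mathfrak S_d$. If the step labelled $i\le m$ enlarges $X$ to $X'$, then exactly one vector $b_i\in X'\setminus X$ vanishes at all pivots of $X$. Its pivot is $i$, so we may write
$$b_i=e_i+\sum_{a<i,\ \{a,i\}\in G}e_a .$$
This defines a graph $G$ on $[m]$ such that $w$ belongs to
$$U_G=\{w\in\mathfrak S_d:\ i\text{ precedes }a\text{ for every edge }\{a<i\}\text{ of }G\}.$$
Conversely, each pair $(G,w)$ with $w\in U_G$ arises from exactly one chain, obtained by adjoining the $b_i$ and the Boolean atoms in the order $w$.

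For fixed $G$, these chains lie in one Boolean sublattice and are closed under switching ascents. They form the ear indexed by $G$. By (F1),
$$A_{V_m\times B_j}(t)=\sum_G\sum_{w\in U_G}t^{\operatorname{asc}w}.$$

The reverses of the words in $U_G$ are the linear extensions of the natural order on $[d]$ generated by $G$. Apply (F2) to each ear. A map $f:[d]\to[n]$ is order-preserving for exactly $2^{\binom m2-\operatorname{inv}(f|_{[m]})}$ graphs $G$. By (F3) with $q=1/2$, the sum of these numbers over $f$ is $2^{\binom m2}\varphi_m\,n^j\omega_m(n)$. ∎

### 3.2 Mixing the ears

Fix $\varepsilon_1,\dots,\varepsilon_k>0$. Let $d>3k$, let $R$ be large, and put $N_a=\lfloor\varepsilon_a2^{R-d}\rfloor$. Let $L_{d,R}$ be the lattice of flats of the truncation to rank $d+1$ of
$$PG(R-1,2)\oplus U_{4,N_1}\oplus\dots\oplus U_{4,N_k}.$$
This is a geometric lattice. Its elements other than $\hat1$ are the tuples $(X,Y_1,\dots,Y_k)$ of total rank at most $d$. Here $X$ is a subspace of $\mathbb F_2^R$. Each $Y_a$ is either a subset of $[N_a]$ of size at most three, or the whole set, which has rank four.

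Define $c_j$ and $p_j$ by
$$\sum_jc_jz^j=\prod_{a=1}^k\ \sum_{i=0}^3\frac{(\varepsilon_az)^i}{i!},\qquad p_j=2^{-\binom j2}c_j.$$
Also put
$$\tau_j(y)=e^{-y}\sum_{n\ge1}n^j\frac{y^{n-1}}{(n-1)!},\qquad Q(y)=\sum_{j=0}^{3k}p_j\tau_j(y).$$
We have $\tau_0=1$ and $\tau_{j+1}=(y+1)\tau_j+y\tau_j'$. Hence $\tau_j$ is a monic polynomial of degree $j$.

**Proposition 2.** *For all sufficiently large $d$, and all $R$ sufficiently large in terms of $d$, the polynomial $A_{L_{d,R}}$ has at least as many non-real zeros as $Q$.*

*Proof.* **Step 1: let $R\to\infty$ with $d$ fixed.** Call a tuple *main* if it has rank $d$ and no $Y_a$ is the whole set.

A chain in the proper part is determined, up to a number of choices bounded independently of $R$, by its largest subspace and by the largest proper flat that it uses in each uniform summand. So the number of chains whose top tuple has prescribed component ranks is
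$$O\!\left(2^{R(\dim X+\sum_a\min(\operatorname{rk}Y_a,\,3))}\right).$$
Chains with no main element therefore number $O(2^{R(d-1)})$.

The chains ending at a main element $F$ contribute exactly $A_{[\hat0,F]}(t)$ to (1). If $\sum_a|Y_a|=j$ and $m=d-j$, then $[\hat0,F]\cong V_m\times B_j$. Since $|GL_m(\mathbb F_2)|=2^{m^2}\varphi_m$, the number of such $F$ is asymptotic to
$$\frac{2^{Rm}}{2^{m^2}\varphi_m}\;c_j\,2^{(R-d)j}.$$
Now apply Lemma 1 and the identity
$$m^2-\binom m2+dj=\binom{d+1}2+\binom j2.$$
They show that $2^{\binom{d+1}2-Rd}A_{L_{d,R}}(t)$ converges coefficientwise to the polynomial
$$G_d(t)=(1-t)^{d+1}\sum_{j=0}^{3k}p_j\sum_{n\ge1}n^j\omega_{d-j}(n)t^{n-1}.\tag{2}$$
The degrees are bounded, so the convergence is locally uniform.

**Step 2: let $d\to\infty$.** Fix $j$ and $n$. For each constant $M$, the proportion of weak compositions of $d-j$ into $n$ parts having a part below $M$ tends to zero. Since $\varphi_i$ decreases to $\varphi$, it follows that
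$$\frac{\varphi^n\omega_{d-j}(n)}{d^{n-1}}\longrightarrow\frac1{(n-1)!},
\qquad \varphi^n\omega_{d-j}(n)\le\binom{d+n-1}{n-1}.$$
For $|y|\le K$ and $d\ge4K$, the binomial series gives
$$\binom{d+n-1}{n-1}\left(\frac{|y|}d\right)^{n-1}
\le2^{1-n}\left(1-\frac{2K}d\right)^{-d-1}=O_K(2^{-n}).$$
Dominated convergence in (2) now yields
$$\varphi\,G_d(\varphi y/d)\longrightarrow e^{(1-\varphi)y}Q(y),$$
locally uniformly on $\mathbb C$.

Apply (F4) first to this limit and then, for fixed large $d$, to the limit in Step 1. ∎

### 3.3 Choosing the parameters

**Proof of Theorem A(1).** Take $k=1$ and $\varepsilon_1=1/2$. Then
$$(p_0,p_1,p_2,p_3)=\left(1,\tfrac12,\tfrac1{16},\tfrac1{384}\right),$$
and
$$\tau_1=y+1,\qquad \tau_2=y^2+3y+1,\qquad \tau_3=y^3+6y^2+7y+1.$$
Therefore
$$384\,Q(y)=y^3+30y^2+271y+601.$$
Substituting $y=u-10$ gives $u^3-29u-109$, whose discriminant is
$$4\cdot29^3-27\cdot109^2=-223231<0.$$
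So $Q$ has two non-real zeros, and Proposition 2 applies. ∎

**Proof of Theorem A(2).** We first choose the $\varepsilon_a$ inductively so that $P_k(z)=\sum_jp_jz^j$ has at least $2k$ non-real zeros. Start with $P_0=1$.

Given $P_k$, with leading coefficient $p_{3k}$, let $\varepsilon_{k+1}=\eta\to0$. Then
$$P_{k+1}(z)\to P_k(z),\qquad
\eta^{3k}P_{k+1}(z/\eta)\to p_{3k}z^{3k}g(2^{-3k}z).$$
By Hurwitz's theorem, for small $\eta$ the polynomial $P_{k+1}$ has $2k$ non-real zeros near those of $P_k$, and two more of order $1/\eta$. This completes the induction.

Now multiply every $\varepsilon_a$ by $\delta>0$. The polynomial $Q$ becomes $Q_\delta=\sum_jp_j\delta^j\tau_j$. Since $\tau_j$ is monic of degree $j$, we have $Q_\delta(z/\delta)\to P_k(z)$ as $\delta\to0$. Fix a small $\delta$ using (F4), and apply Proposition 2. ∎

## 4. Proof of Theorem B

Given an arbitrary upper set, we count descent classes by the homology of the complementary subcomplex.

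### 4.1 Cycles in the Coxeter complex

Let $\Delta$ be the Coxeter complex, with chambers identified with $W$. Write $W_J$ for the subgroup generated by $J\subseteq I$. Let $F_T$ be the face of the identity chamber whose vertices have type set $T$. Its stabilizer is $W_{I\setminus T}$. We use the following standard facts [AB].

* **(C1)** Among the chambers containing a face $F$ of type $T$, exactly one, $m(F)$, has descent set contained in $T$. It is below all the others in weak order. Call its length the *height* of $F$.
* **(C2)** If $w\in D_T$ and $u\in W_T$, then $wu\le w$. Also $W_J\cap W_K=W_{J\cap K}$.
* **(C3)** Each $s\in I$ fixes its wall pointwise and exchanges the two closed sides of the wall. Every face lies in a closed side. Call the side containing the identity chamber *positive*. If $F$ is not in that side, then $sF$ has smaller height. The only face of type $T$ in all positive sides is $F_T$.

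Let $C_T$ be the rational vector space on the faces of type $T$. For $t\in T$, let $\partial_t:C_T\to C_{T\setminus t}$ delete the vertex of type $t$. Put
$$H_T=\bigcap_{t\in T}\ker\partial_t,\qquad H_\emptyset=\mathbb Q.$$
For a subcomplex $\Gamma$, let $H_T(\Gamma)$ be the subspace supported on $\Gamma$. Define
$$z_T=\sum_{u\in W_T}(-1)^{\ell(u)}uF_T.$$
Its faces are distinct by (C2). Pairing $u$ with $ut$ shows that $z_T\in H_T$.

In type A, the cycles $wz_T$ with $w\in D_T$ are carried by the spheres containing the ears in [Sc, §4]. The following basis goes back to Solomon and Björner [Bj]. Schweig credits the version he uses to Wachs.

**Lemma 3.** *Let $X\subseteq W$ be a lower set, and let $\Gamma$ be generated by its chambers. Then $\{wz_T:w\in X\cap D_T\}$ is a basis of $H_T(\Gamma)$.*

*Proof.* By (C2), these cycles lie in $\Gamma$. The unique face of greatest height in $wz_T$ is $wF_T$, and $m(wF_T)=w$. So the cycles are independent.

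Let $0\ne z\in H_T(\Gamma)$. Choose a face $F$ of greatest height in its support, and put $w=m(F)$. Then $w\in X$ by (C1).

Suppose that some $t\in T$ is not a descent of $w$. Then $w=m(\partial_tF)$. Since $\partial_tz=0$, another face $F'$ of the support contains $\partial_tF$. By (C1), $m(F')>w$, a contradiction.

Thus $w\in D_T$. Subtracting a multiple of $wz_T$ removes $F$ and otherwise changes only faces of smaller height. Repeating this proves that the cycles span. ∎

### 4.2 Foldings

For $s\in I$, Tits's *folding* $\pi_s$ fixes the positive side of $s$ and acts as $s$ on the other side. It is an idempotent, type-preserving simplicial map, so it acts on $H_T$. The next lemma is a form of a result of Hivert and Thiéry [HT].

**Lemma 4.** *A nonzero subspace $Y\subseteq H_T$ invariant under $W$ and all $\pi_s$ equals $H_T$.*

*Proof.* Order the faces of type $T$ by height, breaking ties arbitrarily. By (C3), each $\pi_s$ preserves the span of every initial segment. The first such span that meets $Y$ nontrivially meets it in a line $\mathbb Qz$. Hence $\pi_sz\in\{0,z\}$ for every $s$.

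Let $K=\{s:\pi_sz=0\}$. For $s\notin K$, the support of $z$ lies in the positive side of $s$. For $s\in K$, the identity $(1+s)\pi_s=1+s$ gives $sz=-z$.

The support is therefore $W_K$-invariant. A face of least height in any of its orbits lies in all positive sides, so it is $F_T$. No $s\in K$ can fix $F_T$, since $sz=-z$. Thus $K\subseteq T$, and $z$ is a nonzero multiple of
$$\sum_{u\in W_K}(-1)^{\ell(u)}uF_T.$$
If $t\in T\setminus K$, then the faces $uF_{T\setminus t}$ for $u\in W_K$ are distinct, contradicting $\partial_tz=0$. Hence $K=T$ and $z_T\in Y$. Lemma 3 with $X=W$ finishes the proof. ∎

### 4.3 A shadow inequality

Fix $a\in I\setminus T$ and put $S=T\cup\{a\}$. For each vertex $v$ of type $a$, let $E_v\subseteq H_T$ consist of the cycles supported on the link of $v$. For a subspace $Y\subseteq H_T$, define
$$\sigma(Y)=\sum_v\dim(Y\cap E_v).$$

Every $z\in C_S$ is uniquely a sum of joins $\sum_v v*z_v$. It belongs to $H_S$ exactly when every $z_v\in E_v$ and $\sum_vz_v=0$. Moreover, each $wz_T$ lies in $E_v$ for $v=wF_{\{a\}}$. We obtain an exact sequence
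$$0\to H_S\to\bigoplus_vE_v\to H_T\to0.\tag{3}$$
In particular, $\sigma(H_T)=\beta(S)+\beta(T)$.

**Lemma 5.** *Put $c=1+\beta(S)/\beta(T)$. Every subspace $Y\subseteq H_T$ satisfies $\sigma(Y)\le c\dim Y$.*

The proof combines the Harder–Narasimhan uniqueness argument with a linear version of shifting from extremal set theory.

*Proof.* The function $\Phi(Y)=\sigma(Y)-c\dim Y$ takes finitely many values and satisfies
$$\Phi(Y+Y')+\Phi(Y\cap Y')\ge\Phi(Y)+\Phi(Y').$$
So a sum of maximizers is a maximizer, and some maximizer $Y$ contains all the others. Since $W$ permutes the spaces $E_v$, this $Y$ is $W$-invariant.

Fix $s\in I$ and write $\pi=\pi_s$. For a subspace $Z$, put
$$Z^\pi=\pi Z\oplus(Z\cap\ker\pi).$$
The sum is direct because $\pi$ is idempotent, and $\dim Z^\pi=\dim Z$. We claim that
$$\dim(Y^\pi\cap E_v)\ge\dim(Y\cap E_v)\quad\text{for every }v.$$

* If $v$ is on the wall, then $\pi E_v\subseteq E_v$. Hence $(Y\cap E_v)^\pi\subseteq Y^\pi\cap E_v$.
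* If $v$ is off the wall, its link lies in one closed side. So $\pi$ acts on $E_v$ as $1$ or as $s$. For $y\in Y\cap E_v$ we get $\pi y\in Y$, and therefore $y=\pi y+(y-\pi y)\in Y^\pi$.

This proves the claim. Thus $Y^\pi$ is a maximizer, and $\pi Y\subseteq Y^\pi\subseteq Y$. By Lemma 4, $Y$ is $0$ or $H_T$. In both cases $\Phi(Y)=0$. ∎

### 4.4 Completing the proof

Let $\Gamma$ be any subcomplex of $\Delta$. Let $Y\subseteq H_T(\Gamma)$ be spanned by all components $z_v$ of all $z\in H_S(\Gamma)$. The sum map $\bigoplus_v(Y\cap E_v)\to Y$ is onto, and by (3) its kernel contains a copy of $H_S(\Gamma)$. Lemma 5 gives
$$\dim H_S(\Gamma)\le\sigma(Y)-\dim Y\le\frac{\beta(S)}{\beta(T)}\dim H_T(\Gamma).$$

Take $\Gamma$ to be generated by the lower set $W\setminus U$. By Lemma 3, this is the inequality of Theorem B for $|S\setminus T|=1$. Iteration gives it for all $T\subseteq S$.

Suppose also that $\beta(T)\le\beta(S)$. For $Z\subseteq D_T$, let $U$ be the upper set generated by $Z$. Then
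$$|U\cap D_S|\ge|U\cap D_T|\ge|Z|.$$
By Hall's theorem, $S$ dominates $T$.

Conversely, dominance plainly forces $\beta(T)\le\beta(S)$. Let $w_0$ be the longest element of $W$. The map $x\mapsto w_0x$ reverses weak order and complements descent sets. Hence $w_0W_{I\setminus T}$ is an upper set whose descent sets all contain $T$. Its least element lies in $D_T$, so dominance forces $T\subseteq S$. ∎

## 5. Proof of Theorem C

By Theorem B, it suffices to find upper sets $U_i$, independent of $S$, such that
$$h_S=\sum_i|U_i\cap D_S|\quad\text{for all }S.\tag{4}$$
The ears of [NS, Sc, Sw] provide such sets. We include direct verifications.

**Geometric lattices.** Order the atoms. Label a cover $x\lessdot y$ by the least atom below $y$ and not below $x$. This is Björner's minimal labelling, to which (F1) applies. The labels of a maximal chain form an ordered basis, which determines the chain.

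For each basis $B=\{b_1<\dots<b_r\}$, let $U_B$ consist of those $w$ for which $b_{w(1)}\cdots b_{w(r)}$ is a label word. Then (4) holds, and it remains to check that $U_B$ is an upper set.

Suppose that $x\lessdot y\lessdot z$ has labels $b<b'$. Then $b$ is the least atom below $z$ and not below $x$. Put $y'=x\vee b'$. Since $y\wedge y'=x$, every atom below $y'$ and not below $x$ is below $z$ and not below $y$, and so is at least $b'$. Also $b\not\le y'$. Thus $x\lessdot y'\lessdot z$ has labels $b',b$, as required.

**Supersolvable lattices.** Use Stanley's labelling, in which every label word is a permutation of $[r]$. Let $\nu(w)$ count maximal chains with word $w$, so that $h_S=\sum_{w\in D_S}\nu(w)$.

Every interval of length two has a unique increasing chain. Since its Möbius value is nonzero, it also has a decreasing chain with the same labels. Switching a fixed ascent therefore gives an injection on chains, so $\nu$ is increasing in weak order. The sets $U_i=\{w:\nu(w)\ge i\}$, for $i\ge1$, satisfy (4).

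**Buildings.** Let $\nu(w)$ count chambers at Weyl distance $w$ from a fixed chamber. Again $h_S=\sum_{w\in D_S}\nu(w)$, by [Bj]. If $ws>w$, the chambers counted by $\nu(w)$ lie in distinct $s$-panels, each containing a chamber counted by $\nu(ws)$. So $\nu$ is increasing, and (4) follows as before.

Finally, Boolean lattices and Coxeter complexes have $h_S=\beta(S)$ for all $S$. The constants are therefore optimal. ∎

## 6. What is not settled

The proof of Theorem A is asymptotic and does not identify the smallest rank of a counterexample. It does not decide whether $h$-polynomials of geometric lattices are always log-concave or unimodal. Theorem C concerns nested rank sets only. Inequalities between non-nested sets, which include the Dowling–Wilson top-heavy theorem, are not addressed.
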